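# Magnetic Dirac operators without a gap condition: thresholds and the dimension of the singular spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Richard and Tiedra de Aldecoa analysed perturbed three-dimensional Dirac operators with a magnetic field of constant direction, at energies outside the spectrum $\Sigma$ of the transverse operator. This set can be the whole essential spectrum. For short-range potentials with Coulomb singularities we replace $\Sigma$ by the exact set where the free limiting absorption principle fails. For every bounded field and decay $|x|^{-3-\varepsilon}$, this set has Hausdorff dimension at most $1/2$. For rapidly decaying potentials, the singular part of the operator is carried by a set of dimension zero. We also extend the long-range theorem to potentials that are integrable plus of bounded variation along the field.

## 1. Introduction

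### 1.1 Setting and known results

Write $x=(x',y)\in\mathbb R^2\times\mathbb R$, $\mathcal K=L^2(\mathbb R^2;\mathbb C^4)$ and $\mathcal H=L^2(\mathbb R;\mathcal K)$. Let $m>0$ and $B=\partial_1a_2-\partial_2a_1$, where $B,a_1,a_2\in L^\infty_{\rm loc}(\mathbb R^2;\mathbb R)$. With the Dirac matrices $\alpha_j,\beta$, put
$$D=\sum_{j=1}^2\alpha_j(-i\partial_j-a_j)+\beta m,\qquad h=D^2,\qquad P=-i\partial_y,\qquad H_0=D+\alpha_3P .$$
The operators $D$ in $\mathcal K$ and $H_0$ in $\mathcal H$ are essentially self-adjoint on $C_c^\infty$. They are *locally compact*: their resolvents become compact when multiplied by a bounded function vanishing at infinity. Moreover $\alpha_3D=-D\alpha_3$, and $H_0^2=h+P^2$ is purely absolutely continuous. The set $\Sigma=\sigma(D)$ is symmetric and misses $(-m,m)$. See [RT2, §2.1], where $\Sigma$ is called $\sigma^0_{\rm sym}$.

To my knowledge, the best result for general $B$ is [RT2, Theorem 1.2]. It extends [RT1] and, for constant fields, [Y]. The potential may have Coulomb singularities of strength less than $1$. Outside a compact set it tends to zero and equals $V_1+V_2$, with
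$$\int_1^\infty\sup_{|y|\ge r}|V_1|\,dr<\infty,\qquad \int_1^\infty\sup_{|y|\ge r}|y\,\partial_yV_2|\,\frac{dr}r<\infty. \tag{1.1}$$
The theorem says that the essential spectrum is unchanged and that, **outside $\Sigma$**, the point spectrum is locally finite, there is no singular continuous spectrum, and a limiting absorption principle holds on $(\operatorname{dom}\langle y\rangle,\mathcal H)_{1/2,1}$.

It says nothing about the spectral type in $\Sigma$. As noted in [RT1], the Mourre estimate used there degenerates on $\Sigma$, and $\Sigma=\sigma(H_0)$ whenever $B\to0$ at infinity. The operator $D$ can even have dense point spectrum (see [MS] and [T, Ch. 7]), so that thresholds are dense. Trace class methods apply to such fields, but they control only the absolutely continuous part.

### 1.2 New results

Throughout, $V$ is a bounded Hermitian matrix function tending to zero at infinity. We let $H$ be **any locally compact self-adjoint extension of the restriction of $H_0+V$ to $C_c^\infty(\{|x|>R\})$**, for some $R$. This way of allowing local singularities follows [GM]. It includes the operator of [RT2] and places no bound on the charges.

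A *weight* is a bounded function that tends to zero at infinity and has a positive lower bound on each compact set. The short-range condition is
$$|V(x',y)|\le v(y)\,w(x')^2,\qquad v,w\text{ weights},\quad v\in L^1(\mathbb R). \tag{S}$$
We then put $A=v^{1/2}w$.

Condition (S) holds for some $v,w$ whenever $\int\|V(\cdot,y)\|_\infty dy<\infty$, so it covers all short-range potentials of [RT2]. Indeed, let $v_r(y)=\operatorname{ess\,sup}_{|x'|\ge r}|V|$. Choose $0=r_0<r_1<\dots\to\infty$ with $\|v_{r_j}\|_1+\|v_{r_j}\|_\infty\le C4^{-j}$. Take $v=e^{-|y|}+\sum2^jv_{r_j}$, and $w^2=2^{-j}$ for $r_j\le|x'|<r_{j+1}$.

Call $E\in\mathbb R$ *regular* if $E^2$ is not an eigenvalue of $h$ and
$$Y_E=|h-E^2|^{-1/4}w$$
is an everywhere defined compact operator. Let $\mathcal T_w$ be the set of non-regular energies. Then $\mathcal T_w\subset\Sigma$.

The metric $|E-E'|+\|Y_E-Y_{E'}\|$ defines the *fine topology* on $\mathbb R\setminus\mathcal T_w$. It is separable, because the compact operators form a separable space. On $\mathbb R\setminus\Sigma$ it is the usual topology.

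**Theorem 1.** *Assume (S). There is a countable set $\mathcal N$ of regular energies, with no fine accumulation point, such that:*

*(a) the eigenvalues of $H$ outside $\mathcal T_w$ lie in $\mathcal N$ and have finite multiplicity;*

*(b) $A(H-E\mp i\varepsilon)^{-1}A$ converges in norm as $\varepsilon\downarrow0$ for $E\notin\mathcal T_w\cup\mathcal N$, locally uniformly in the fine topology;*

*(c) the singular continuous part of $H$ is carried by $\mathcal T_w$.*

*The set $\mathcal T_w$ is optimal in (b): for $H=H_0$ the limit exists at no point of $\mathcal T_w$.*

The next theorem bounds the size of these sets, with no assumption on the spectrum of $D$. Let $b(x')=1+\operatorname{ess\,sup}_{|\xi-x'|\le10}|B(\xi)|$. This factor can be ignored when $B$ is bounded. We write $\dim$ for Hausdorff dimension.

**Theorem 2.** *(a) If $w=(b^2\langle x'\rangle)^{-s/2}$ with $s>1$, then $\dim\mathcal T_w\le\max(1/s,1/2)$.*

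*(b) Suppose (S) holds with this $w$, and let $V_+$ be a matrix function with $0<V_+(x)\le Cvw^2$. Then $H+\lambda V_+$ has no singular continuous spectrum for almost every $\lambda\in\mathbb R$.*

*(c) If $|V|\le C(b^2\langle x\rangle)^{-\rho}$ with $\rho>2$, the singular part of $H$ is carried by a set of dimension at most*
$$\frac1{\rho-1}\quad(2<\rho\le3),\qquad \frac12\quad(3\le\rho\le10),\qquad \frac5\rho\quad(\rho\ge10).$$
*In particular, it is carried by a set of **dimension zero** if $B$ is polynomially bounded and $V$ decays faster than every power, or if $B$ is arbitrary and $V$ has compact support.*

For example, the last statement applies to the screened Coulomb potential $-\nu e^{-|x|}/|x|$, $|\nu|<1$, in every polynomially bounded field.

**Theorem 3.** *Let $V=V_1+V_2$, with $V_2$ locally absolutely continuous in $y$ and*
$$\int_{\mathbb R}\big(\|V_1(\cdot,y)\|_\infty+\|\partial_yV_2(\cdot,y)\|_\infty\big)\,dy<\infty. \tag{L}$$
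*Then $\sigma_{\rm ess}(H)=\sigma(H_0)$. In $\mathbb R\setminus\Sigma$, the eigenvalues of $H$ have finite multiplicity and do not accumulate, and there is no singular continuous spectrum. For $\psi\in\mathcal H\cap L^1(\mathbb R;\mathcal K)$, the limits of $\langle\psi,(H-E\mp i\varepsilon)^{-1}\psi\rangle$ exist locally uniformly on $\mathbb R\setminus(\Sigma\cup\sigma_{\rm p}(H))$.*

Theorem 3 contains [RT2, Theorem 1.2], because (1.1) implies (L) and $(\operatorname{dom}\langle y\rangle,\mathcal H)_{1/2,1}\subset L^1(\mathbb R;\mathcal K)$. It is strictly stronger: $e^{-|x'|}\sum_{n\ge1} n^{-2}1_{[2^n,2^n+1]}(y)$ satisfies (L) but has no decomposition (1.1).

Theorems 1 and 2 are the main results. They allow Coulomb singularities but not unscreened Coulomb tails, which are covered only by Theorem 3. I do not know whether zero-dimensional singular continuous spectrum actually occurs.

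Inner products are linear in the second argument. Changing the signs of $H$, $V$ and all Dirac matrices preserves the hypotheses, and $0$ will be outside the essential spectrum. It therefore suffices to treat positive energies.

## 2. Preliminaries

### 2.1 Kernels

Let $\kappa_z=(h-z^2)^{1/2}$, with positive real part. Since $(H_0-z)^{-1}=(H_0+z)(P^2+\kappa_z^2)^{-1}$, the free resolvent is convolution in $y$ with
$$G_z(y)=\tfrac12\big((D+z)\kappa_z^{-1}+i\alpha_3\operatorname{sgn}y\big)e^{-\kappa_z|y|}. \tag{2.1}$$

Call an operator *rapid* if it is convolution with a $\mathcal B(\mathcal K)$-valued kernel that commutes with $h$ and is $O(\langle y\rangle^{-N})$ for all $N$. By (2.1), $H_0^{-1}$ is rapid. So is $F(H_0)$ if $F$ is a smooth symbol of order $-2$ on $|\lambda|\ge m$. To see this, write $F(\lambda)=F_0(\lambda^2)+\lambda F_1(\lambda^2)$. The Fourier multiplier is then $F_0(h+\xi^2)+(D+\alpha_3\xi)F_1(h+\xi^2)$, and all its $\xi$-derivatives are $O(\langle\xi\rangle^{-2})$.

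An operator with kernel $v(y)^{1/2}k(y,s)v(s)^{1/2}$ has squared norm at most $\iint v(y)v(s)\|k(y,s)\|^2$. Thus bounded pointwise norm convergence of $k$ gives norm convergence of the operator.

### 2.2 Removing the local singularities

Let $J$ be smooth, zero near $\{|x|\le R\}$ and constant near infinity. Essential self-adjointness of $H_0$ shows that $J$ maps each of $\operatorname{dom}H$ and $\operatorname{dom}H_0$ into their intersection. On $\operatorname{dom}H$,
$$H_0J-JH=G:=-i\alpha\cdot\nabla J-JV. \tag{2.2}$$
Take $J=1$ near infinity. Then (2.2) and local compactness show that $(H+i)^{-1}-(H_0+i)^{-1}$ is compact. Hence $\sigma_{\rm ess}(H)=\sigma(H_0)$.

Fix $E_*>0$, and apply this conclusion with mass $m+M$, where $M>E_*+2$. We can then choose $c\in[0,1]$ so that, with $Z=M\beta+c$, the point $E_*$ is in the resolvent sets of $H_\flat=H+Z$ and $H_0+V+Z$. We only consider energies near $E_*$.

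We use the twisting trick of Davies and Simon [DS]. Let $\theta\in C_c^\infty(\mathbb R^3;\mathbb R)$ equal $\pi/2$ near $\{|x|\le R\}$, and put
$$\mathcal U=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}.$$
Apply the domain statement to $\cos\theta$ and $1-\sin\theta$. It shows that $\mathcal U$ maps $\operatorname{dom}H\oplus\operatorname{dom}H_0$ onto $\operatorname{dom}H_0\oplus\operatorname{dom}H$. By the Leibniz rule,
$$\mathbf H:=\mathcal U\big(H\oplus(H_0+V+Z)\big)\mathcal U^*=\big((H_0+V)\oplus H_\flat\big)+V_c,$$
where $V_c$ is a bounded, compactly supported matrix function.

### 2.3 The Birman–Schwinger operator

Suppose $V-W$ satisfies (S), where $W$ is a Hermitian matrix function. Until Section 5 we take $W=0$. Then
$$\mathbf H=\mathbf H_1+ASA,\qquad \mathbf H_1=(H_0+W)\oplus H_\flat .$$
Here $S$ is a bounded Hermitian matrix function, block diagonal for $|y|$ larger than some $R_1$. Put $\mathbf R(z)=(\mathbf H_1-z)^{-1}$ and $K(z)=A\mathbf R(z)A$. For $\operatorname{Im}z>0$ the operator $K(z)$ is compact, and
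$$(\mathbf H-z)^{-1}=\mathbf R(z)-\mathbf R(z)A(1+SK(z))^{-1}SA\mathbf R(z). \tag{2.3}$$

Suppose $K(E):=K(E+i0)$ exists in norm. Then $\mathcal Z_E=\ker(1+SK(E))$ is finite dimensional. For $\phi\in\mathcal Z_E$, the number $\langle\phi,K(E)\phi\rangle=-\langle SK(E)\phi,K(E)\phi\rangle$ is real. As $\operatorname{Im}K(E)\ge0$, we get
$$\operatorname{Im}\langle\phi,K(E)\phi\rangle=0,\qquad K(E)^*\phi=K(E)\phi. \tag{2.4}$$

Also,
$$\dim\ker(H-E)\le\dim\mathcal Z_E. \tag{2.5}$$
Indeed, if $\mathbf Hu=Eu$ and $\phi=-SAu$, then $Au=K(E+i\varepsilon)\phi-i\varepsilon A\mathbf R(E+i\varepsilon)u$. The last term tends to zero, since the existence of $K(E)$ prevents $E$ from being an eigenvalue of $\mathbf H_1$. So $Au=K(E)\phi$, and $u\mapsto\phi$ is an injection into $\mathcal Z_E$.

## 3. Proof of Theorem 1

### 3.1 The free resolvent

Let $E_j\to E$ finely and $z_j=E_j+i\varepsilon_j$, with $\varepsilon_j\downarrow0$. Put $\Pi_r=1_{|h-E^2|<r}$ for $r\le 1$. Since $|h-z_j^2|\ge|h-E_j^2|$, formula (2.1) gives
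$$\|wG_{z_j}(y)\Pi_rw\|\le C\|\Pi_rY_{E_j}\|^2\longrightarrow C\|\Pi_rY_E\|^2 .$$
The limit tends to zero with $r$, because $Y_E$ is compact. For fixed $r$, the operators $G_{z_j}(y)(1-\Pi_r)$ are uniformly bounded and converge in norm for each $y$. By §2.1, $K(z)$ has norm boundary values at regular energies, attained continuously in the fine topology.

Conversely, suppose $A(H_0-z)^{-1}A$ converges as $z=E+i\varepsilon\to E>0$. Let $\eta\in C_c^\infty(\mathbb R;\mathbb R)$ have integral $1$. Then $\iint\eta(y)\eta(s)\,wG_z(y-s)w\,dy\,ds$ converges. By (2.1), it differs from $E\,w1_{D>0}\kappa_z^{-1}w$ by a norm convergent family. So $w1_{D>0}\kappa_z^{-1}w$ converges to a compact operator $T$.

The spectrum of $\kappa_z^{-1}$ lies in the closed first quadrant. Fatou's lemma therefore gives
$$\|1_{D>0}|h-E^2|^{-1/4}w\xi\|^2\le\langle\xi,(\operatorname{Re}T+\operatorname{Im}T)\xi\rangle .$$
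Conjugation by $\alpha_3$ treats $D<0$. Thus $E$ is regular, which proves the optimality statement.

### 3.2 A coercivity estimate

Elements of $\mathcal Z_E$ may be threshold resonances rather than eigenvectors, so the usual proof that the exceptional set is countable is unavailable. The following estimate replaces it.

**Proposition 4.** *Let $E=E_j<E'=E'_j$ converge finely to a regular point $E_*>0$. Let $\phi=\phi^{(j)}\in\mathcal Z_{E'}$ be unit vectors, and put $\Delta=K(E')-K(E)$. There are numbers $\Theta=\Theta_j>0$ and $c>0$ such that, for large $j$,*
$$\operatorname{Re}\langle\phi,\Delta\phi\rangle\ge c\,\Theta,\qquad \|\Delta\phi\|^2=o(\Theta).$$

*Proof.* Constants are independent of $j$. Put
$$e=E^2,\qquad e'=E'^2,\qquad\delta=e'-e,\qquad \ell(y)=\min(1,\delta^{1/2}\langle y\rangle).$$

**Step 1: splitting $\Delta$.** Choose $\chi\in C_c^\infty((0,\infty);[0,1])$ equal to $1$ near $E_*$, and let $\psi(\lambda)=\sqrt{2\lambda}\,\chi(\lambda)$. Then
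$$\frac1{\lambda-z}=\frac{\psi(\lambda)^2}{\lambda^2-z^2}+r_z(\lambda),\qquad r_z(\lambda)=\frac{1-\chi(\lambda)^2}{\lambda-z}-\frac{\chi(\lambda)^2}{\lambda+z}.$$
The operators $\psi(H_0)$ and $r_{E'}(H_0)$ are rapid, uniformly in $j$. Write $\phi=(\phi_1,\phi_2)$ and set
$$f=\psi(H_0)A\phi_1,\qquad n(y)=v(y)^{1/2}\|\phi_1(y)\|,\qquad \tilde n=\langle\cdot\rangle^{-4}*n .$$
For every Borel function $g$ with $g(h)w$ bounded,
$$\|g(h)f(y)\|\le C\|g(h)w\|\,\tilde n(y),\qquad \int (n+\tilde n)\le C. \tag{3.1}$$
The analogous bounds hold for the function $f^\circ$ built from any other unit vector $\phi^\circ$.

Let $\gamma_e(y;t)=\exp(-\kappa|y|)/(2\kappa)$, where $\kappa=\sqrt{t-e}$ for $t>e$ and $\kappa=-i\sqrt{e-t}$ for $t<e$. Then
$$\langle\phi^\circ,K(E)\phi\rangle=\iint\langle f^\circ(y),\gamma_e(y-s;h)f(s)\rangle\,dy\,ds+\langle A\phi^\circ,(r_E(H_0)\oplus(H_\flat-E)^{-1})A\phi\rangle, \tag{3.2}$$
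and likewise for $E'$. Put
$$d=\gamma_{e'}-\gamma_e,\qquad \zeta(t)^2=|t-e|^{-1/2}+|t-e'|^{-1/2}.$$
Then $\|\zeta(h)w\|\le C$. The function $d$ is even and $C^2$ in $y$, with
$$|d|\le\zeta^2,\qquad|d'|\le1,\qquad|d''|\le\max(|t-e|,|t-e'|)^{1/2}. \tag{3.3}$$

Write $\Delta=\Delta_r+\Delta_c+\Delta_m+\Delta_o$. Here $\Delta_r$ comes from the last term of (3.2). The other three come from $d$ restricted to $t>e'$, to $e<t<e'$, and to $t<e$, respectively.

**Step 2: the positive terms.** The formula for $r_z$ gives $\|\Delta_r\|\le C\delta$ and $\Delta_r\ge c\delta A\langle\mathbf H_1\rangle^{-2}A$. The vectors $\phi=-SK(E_*)\phi+o(1)$ form a precompact set, and $A$ is injective. Hence
$$\langle\phi,\Delta_r\phi\rangle\ge c\delta .$$

For $t>e'$, convolution with $d$ has the positive Fourier multiplier
$$\frac{\delta}{\Omega^2(\Omega^2+\delta)},\qquad\Omega^2=\xi^2+t-e'.$$
So $\Delta_c\ge0$ and $|d(y;t)|\le d(0;t)$. By (3.1),
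$$\|\Delta_c\|\le C\|Y_{E'}^*1_{h>e'}Y_{E'}-Y_E^*1_{h>e'}Y_E\|\to0 .$$
Define
$$\Theta=\delta+\langle\phi,\Delta_c\phi\rangle .$$
Since $\|\Delta_c\phi\|^2\le\|\Delta_c\|\Theta$, the operator $\Delta_r+\Delta_c$ satisfies both assertions. It remains to prove
$$\|\Delta_\bullet\phi\|=o(\Theta^{1/2}),\qquad\operatorname{Re}\langle\phi,\Delta_\bullet\phi\rangle\ge-o(\Theta)\qquad(\bullet=m,o). \tag{3.4}$$

**Step 3: decay of $\phi$.** On the spectral subspace $h<e'$ put $k=\sqrt{e'-h}$. We use the same letter for the function $\sqrt{e'-t}$. By (3.2),
$$\operatorname{Im}\langle\phi,K(E')\phi\rangle=\tfrac14\sum_\pm\Big\|\int \exp(\pm iks)\,k^{-1/2}1_{h<e'}f(s)\,ds\Big\|^2 .$$
Thus (2.4) gives
$$\int \exp(\pm iks)\,1_{h<e'}f(s)\,ds=0. \tag{3.5}$$

Put $\omega=\Theta^{1/2}/\ell$, so that $\omega(y)\ge\langle y\rangle^{-1}$, and let
$$U(y)=\int|h-e'|^{1/4}\gamma_{e'}(y-s;h)f(s)\,ds .$$
By (3.1), $\|U(y)\|\le C$. We claim that
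$$\|U(y)\|\le C\omega(y)+C\int_{|s|\ge|y|/2}\tilde n(s)\,ds\qquad(|y|\ge1). \tag{3.6}$$

On $h<e'$ and for $y>0$, identity (3.5) lets us subtract $i\exp(ik(y-s))/(2k)$ from $\gamma_{e'}(y-s)$. The new kernel vanishes for $s<y$ and is bounded by $1/k$. Its contribution is bounded by the second term of (3.6). The case $y<0$ is symmetric.

On $h>e'$, let $\tau=|y|/4$ and $F=(\sin(\tau\Omega)/(\tau\Omega))^2$. Split the multiplier of $\gamma_{e'}$ as
$$\Omega^{-2}=(1-F)\Omega^{-2}+F\Omega^{-2}.$$
The first term is entire of exponential type $2\tau$ in $\xi$, and lies between $0$ and $\Omega^{-2}$ on the real line. By the Paley–Wiener theorem, its kernel is supported in $|y-s|\le|y|/2$. The kernel is bounded by $(t-e')^{-1/2}$, so it too is covered by the second term of (3.6).

For the other term, use
$$F^2\le\min(1,(\tau\Omega)^{-2})\le\frac{C}{\ell(y)^2}\,\frac{\delta}{\Omega^2+\delta},\qquad \int(t-e')^{1/2}\Omega^{-2}d\xi=\pi .$$
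Apply Cauchy–Schwarz in $\xi$ in a spectral representation of $h$. The squared norm of the contribution to $U(y)$ is at most $C\ell(y)^{-2}\langle\phi,\Delta_c\phi\rangle$. This proves (3.6).

By (3.2), the first component of $K(E')\phi$ is $v^{1/2}u$, where
$$u=Y_{E'}^*\psi(H_0)U+w\,r_{E'}(H_0)A\phi_1 .$$
So $N(y)=\|u(y)\|$ satisfies $N\le C\langle\cdot\rangle^{-4}*(\|U\|+n)\le C$. The equation $\phi=-SK(E')\phi$ gives $n\le CvN$ for $|y|>R_1$. Together with (3.6), this yields, for large $|y|$,
$$N(y)\le C\omega(y)+C\int_{|s|\ge|y|/8}v(s)N(s)\,ds .$$
Here the convolution tails, which are $O(\langle y\rangle^{-3})$, have been absorbed into $\omega$.

In the last integral $\omega(s)\le8\omega(y)$. Also $\sup N/\omega$ is finite for each $j$. Since $v\in L^1$, there is a fixed $R_2$ such that $N(y)/\omega(y)\le C+\frac12\sup N/\omega$ for $|y|\ge R_2$. For $|y|\le R_2$ we have $N/\omega\le C$. Hence $N\le C\omega$ everywhere.

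It follows that $\ell n\le C\Theta^{1/2}(v+n1_{|y|\le R_1})$. Since $\ell\to0$ locally uniformly, dominated convergence gives $\int\ell n\le C\Theta^{1/2}$ and $\int\ell^2n=o(\Theta^{1/2})$. The inequality $\ell(y)\le C\langle y-s\rangle\ell(s)$ transfers these bounds to $\tilde n$:
$$\int\ell\,\tilde n\le C\Theta^{1/2},\qquad\int\ell^2\tilde n=o(\Theta^{1/2}). \tag{3.7}$$

**Step 4: the channels $e<t<e'$.** Put $\mathsf T\varphi(s)=\varphi(s)-\varphi(0)\cos ks$. By (3.5), we may replace $d(y-s)$ by $\mathsf T_sd(y-s)$ in $\Delta_m\phi$, and by $\mathsf T_y\mathsf T_sd(y-s)$ in $\langle\phi,\Delta_m\phi\rangle$.

Here $k\le\delta^{1/2}$, so
$$|\mathsf T\varphi(s)|\le C\ell(s)\big(\|\varphi\|_\infty+\delta^{-1/2}\|\varphi'\|_\infty\big).$$
Moreover $|d^{(i)}|\le\delta^{i/2}\zeta^2$ for $i\le2$, by (3.3). The two modified kernels are therefore bounded by $C\zeta^2\ell(s)$ and $C\zeta^2\ell(y)\ell(s)$.

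The projections $1_{(e,e')}(h)$ tend strongly to zero, and $Y_E,Y_{E'}$ tend in norm to a compact operator. So $\|1_{(e,e')}(h)\zeta(h)w\|\to0$. Now (3.1) and (3.7) give (3.4) for $\Delta_m$.

**Step 5: the channels $t<e$.** We make the same replacements, this time with
$$\mathsf T\varphi(s)=\varphi(s)-\varphi(0)\cos ks-\varphi'(0)\frac{\sin ks}k=\int\sigma(s,\tau)(\varphi''+k^2\varphi)(\tau)\,d\tau .$$
Here $\sigma(s,\tau)=k^{-1}\sin(k|s-\tau|)$ for $\tau$ between $0$ and $s$, and $\sigma=0$ otherwise. Note that $\int|\sigma(s,\tau)|\,d\tau\le s^2$.

Since $d''+k^2d=-\delta\gamma_e$,
$$\varphi_s(y):=\mathsf T_sd(y-s)=-\delta\int\sigma(s,\tau)\gamma_e(y-\tau)\,d\tau .$$
We obtain
$$\|\varphi_s\|_\infty+k^{-1}\|\varphi_s'\|_\infty\le C\zeta^2\ell(s)^2. \tag{3.8}$$
For $|s|\le\delta^{-1/2}$ this follows from the integral formula. For larger $|s|$ it follows from the definition of $\mathsf T$, because (3.3) gives $|d^{(i)}|\le k^i\zeta^2$. By (3.1), (3.7) and (3.8), $\|\Delta_o\phi\|=o(\Theta^{1/2})$.

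The kernel $\mathsf T_y\varphi_s(y)$ is symmetric in $(y,s)$. By (3.8), it is $O(\zeta^2\ell(y)^2\ell(s)^2)$ outside the square $|y|,|s|\le\delta^{-1/2}$. Inside the square, use $\varphi_s''+k^2\varphi_s=\delta\sigma(s,\cdot)+\delta\varphi_s$ to get
$$\mathsf T_y\varphi_s(y)=\delta\int\sigma(y,\tau)\sigma(s,\tau)\,d\tau+O(\zeta^2\ell(y)^2\ell(s)^2).$$
The first term, restricted to the square, is a positive semidefinite kernel. Therefore
$$\operatorname{Re}\langle\phi,\Delta_o\phi\rangle\ge-C\Big(\int\ell^2\tilde n\Big)^2=-o(\Theta).$$
This completes the proof of (3.4). ∎

### 3.3 Conclusion

Fix a regular $E_*>0$. Suppose that regular energies $\lambda_j\ne E_*$ converge finely to $E_*$ and that there are unit vectors $\xi_j\in\mathcal Z_{\lambda_j}$. Let $E<E'$ be the two numbers $\lambda_j,E_*$ in increasing order, and let $\Delta=K(E')-K(E)$.

Write $\xi_j=\eta_j+r_j$, with $\eta_j\in\mathcal Z_{E_*}$ and $r_j\perp\mathcal Z_{E_*}$. Then $(1+SK(E_*))r_j=\pm S\Delta\xi_j$. The Fredholm property gives $\|r_j\|\le C\|\Delta\xi_j\|$. Since $\|\Delta\|\to0$, we also have $\|r_j\|\le C\|\Delta\eta_j\|$ for large $j$, and $\|\eta_j\|\to1$.

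Of the vectors $\xi_j,\eta_j$, let $\phi$ be the one at energy $E'$ and $\phi^-$ the other. By (2.4),
$$\langle\phi^-,K(E')\phi\rangle=-\langle SK(E)\phi^-,K(E')\phi\rangle=\langle K(E)\phi^-,\phi\rangle=\langle\phi^-,K(E)\phi\rangle .$$
So $\langle\phi^-,\Delta\phi\rangle=0$, and
$$|\langle\phi,\Delta\phi\rangle|=|\langle r_j,\Delta\phi\rangle|\le C\|\Delta\phi\|^2 .$$
This contradicts Proposition 4. Hence $\mathcal Z_E=0$ in a punctured fine neighbourhood of $E_*$.

Let $\mathcal N$ be the set of regular energies having no fine neighbourhood on which the convergence in (b) is uniform. Since $\mathcal U$ commutes with $A$, formula (2.3) shows that $\mathcal N$ has no fine accumulation point. By separability it is countable, which proves (b). Regular eigenvalues necessarily lie in $\mathcal N$, and (2.5) gives (a).

Finally, the singular part of a measure is carried by the set where its Poisson integral tends to infinity. Applying this to the spectral measures of vectors in the dense set $\operatorname{ran}A$ proves (c). ∎

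## 4. Proof of Theorem 2

We write $\|\cdot\|_{S_p}$ for Schatten quasi-norms. We use their Hölder inequality, Weyl's inequality $\sum|\lambda_i(T)|^p\le\|T\|_{S_p}^p$, and subadditivity of $\|\cdot\|_{S_p}^p$ for $p\le1$.

**Lemma 5.** *Let $I$ be a bounded interval and $0<p\le1$. For unit cubes $Q$ at distance at least $3$ from $\{|x|\le R\}$,*
$$\|1_Q1_I(H)\|_{S_p}^p\le C\,b_Q^4,\qquad b_Q=\inf_Qb .$$
*The same bound holds for $1_Q1_I(D)$ and all unit squares $Q$.*

*Proof.* After a Lipschitz gauge transformation we may assume $|a|\le Cb_Q$ on the doubled cube: use the Biot–Savart potential of $B$ restricted to a disc of radius $5$. Let $\Pi=1_I(H)$. Let $\vartheta,\tilde\vartheta$ be cutoffs in the doubled cube, with $\tilde\vartheta=1$ on $\operatorname{supp}\vartheta$. Then
$$\vartheta\Pi=\tilde\vartheta(-i\alpha\cdot\nabla+i)^{-1}\big[\vartheta\,(\tilde\vartheta\Pi)\,H\Pi+F\,\tilde\vartheta\Pi\big],$$
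where $F$ is a matrix function with $|F|\le Cb_Q$.

The factor in front of the bracket is in $S_q$ for every $q>3$ [S, Theorem 4.1]. Choose an integer $k$ with $q=kp\in(3,4]$. Iterating $k$ times with nested cutoffs gives $\|1_Q\Pi\|_{S_p}\le Cb_Q^k$. The proof for $D$ is the same. ∎

### 4.1 Parts (a) and (b), and part (c) for $\rho\le10$

Let $p>\max(2,4/s)$. By Lemma 5, $w^p1_I(D)$ is trace class. So $\nu(X)=\operatorname{tr}(1_X(h)w^p1_X(h))$ is a locally finite measure. Jensen's inequality gives
$$\|w1_X(h)\|^p\le\|w^{p/2}1_X(h)\|^2\le\nu(X).$$

Let $d>p/4$. By the Vitali covering lemma, $\nu((e-r,e+r))=O(r^d)$ as $r\to0$ for all $e$ outside a set of dimension at most $d$. For such $e=E^2$,
$$\|1_{|h-e|<r}\,w\|=O(r^{d/p}),\qquad d/p>1/4 .$$
Then $e$ is not an eigenvalue of $h$, and a dyadic decomposition in $|h-e|$ writes $Y_E$ as a norm convergent sum of compact operators. This proves (a).

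For (b) we use spectral averaging [KS, Theorem 1.1]. It states that for bounded $V_+\ge0$ and $\Phi\in\operatorname{ran}V_+$, the spectral measures of $H+\lambda V_+$ in $\Phi$, averaged in $\lambda$ against an integrable density, form an absolutely continuous measure. Here $\operatorname{ran}V_+$ is dense and $\mathcal T_w$ is a null set independent of $\lambda$. So $\mathcal T_w$ has zero spectral projection for almost every $\lambda$. Now apply Theorem 1(c).

Under the hypothesis of (c), condition (S) holds with the weight in (a) for every $s\in(1,\rho-1)$, with $v=C\langle y\rangle^{s-\rho}$. Theorem 1(c) and part (a) give the first two bounds, after intersecting a sequence of carriers. The dimension zero statement follows in the same way from the third bound, which we now prove.

### 4.2 Part (c) for $\rho>10$

Let $\varphi_0$ be a vector in the singular continuous subspace of $H$, with spectrum in a compact interval $I\subset(0,\infty)$. Let $\mu$ be its spectral measure for $H^2$. It suffices to show that every such $\mu$ is carried by a set of dimension at most $5/\rho$.

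**Step 1: an intertwining equation.** Define the isometry $\mathcal I:L^2(\mu)\to\mathcal H$ by $\mathcal Ig=g(H^2)\varphi_0$. Let $\mathsf e$ denote multiplication by the variable $e$ in $L^2(\mu)$. In (2.2), take $J=0$ on $\{|x|\le R+5\}$ and $J=1$ near infinity. Take $\psi\in C_c^\infty(0,\infty)$ equal to $1$ on $I$, and put $U=\psi(H_0)J\mathcal I$.

By §2.2, $U-\mathcal I$ is compact. By (2.2),
$$H_0^2U-U\mathsf e=F:=H_0\psi(H_0)G\mathcal I+\psi(H_0)G\mathcal I\,\mathsf e^{1/2}. \tag{4.1}$$
The range of $F$ lies in a bounded spectral subspace of $h$.

Let $F_n=1_{[n,n+1)}(y)F$. Sum Lemma 5 over slabs, and use that $\psi(H_0)$ and $H_0\psi(H_0)$ are rapid. This gives
$$\|F_n\|_{S_p}^p\le C\langle n\rangle^{2-\rho p}\qquad(3/\rho<p\le1). \tag{4.2}$$
In particular $\langle y\rangle^4F$ is Hilbert–Schmidt. Hence
$$Fg=\int f_e\,g(e)\,d\mu(e),\qquad \int\|\langle y\rangle^4f_e\|^2\,d\mu(e)<\infty .$$

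**Step 2: singular states do not radiate.** We claim that, for $\mu$-almost every $e$,
$$\int\exp\big(\pm iy\sqrt{e-h}\big)\,1_{h<e}\,f_e(y)\,dy=0. \tag{4.3}$$
Let $I_\varepsilon=(e-\varepsilon,e+\varepsilon)$ and $g_\varepsilon=1_{I_\varepsilon}/\mu(I_\varepsilon)$. For $\mu$-almost every $e$, Lebesgue differentiation gives $Fg_\varepsilon\to f_e$ in $L^1(\mathbb R;\mathcal K)$. Since $\mu$ is singular, also $\varepsilon/\mu(I_\varepsilon)\to0$ for $\mu$-almost every $e$.

Take $\xi\in\operatorname{ran}1_{h<e}$ and $\chi\in C_c^\infty(\mathbb R)$ with $\chi(0)=1$. The function $\Phi_\varepsilon(y)=\chi(\varepsilon y)\exp(\mp iy\sqrt{e-h})\xi$ satisfies
$$\|\Phi_\varepsilon\|\le C\varepsilon^{-1/2},\qquad\|(H_0^2-e)\Phi_\varepsilon\|\le C\varepsilon^{1/2}.$$
By (4.1), $|\langle\Phi_\varepsilon,Fg_\varepsilon\rangle|\le C(\varepsilon/\mu(I_\varepsilon))^{1/2}\to0$. This proves (4.3).

**Step 3: two triangular operators.** Let $C_0,C_1$ be smooth functions on $\mathbb R$, bounded with all derivatives, that equal $\cos\sqrt t$ and $\sin\sqrt t/\sqrt t$ for $t\ge0$. For $j=0,1$ put
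$$c_j(y,t)=y^jC_j(y^2t),\qquad m_e^j=\int c_j(y,e-h)f_e(y)\,dy,\qquad M_jg=\int m^j_e\,g(e)\,d\mu(e).$$
The eigenvalues of $h$ form a $\mu$-null set. So (4.3) gives
$$1_{h\le e}\,m_e^j=0\quad\text{for $\mu$-almost every }e. \tag{4.4}$$

We claim that
$$M_j\in S_p\quad\text{if}\quad 5/(\rho-j)<p\le1. \tag{4.5}$$
Only a bounded range of $t=e-h$ matters. After a smooth cutoff in $t$, expand $c_j(y,t)=\sum_{l\in\mathbb Z}c_{jl}(y)\exp(il t/\Lambda)$, with $\Lambda$ fixed and large. Integration by parts gives
$$|c_{jl}(y)|\le C_N\langle y\rangle^j\big(1+|l|/\langle y\rangle^2\big)^{-N}.$$
With $T_{ln}u=\int_n^{n+1}c_{jl}(y)u(y)\,dy$, we have
$$M_j=\sum_{l,n}\exp(-ilh/\Lambda)\,T_{ln}F_n\exp(il\mathsf e/\Lambda).$$
By (4.2), $\|M_j\|_{S_p}^p\le C\sum_n\langle n\rangle^{jp+4-\rho p}$. This proves (4.5).

**Step 4: most diagonal blocks are small.** Put $d=5/\rho$ and $\gamma_j=\frac32-j$. Because $\rho>10$, for each $j$ we can choose $p$ as in (4.5) with
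$$d\,(2/p-1)>\gamma_j. \tag{4.6}$$

For any family of disjoint intervals $X$,
$$\sum_X\|1_X(h)M_j1_X(\mathsf e)\|_{S_p}^p\le\|M_j\|_{S_p}^p. \tag{4.7}$$
To see this, take finitely many pairs of singular vectors of the diagonal blocks, and order them according to the intervals. By (4.4), the matrix of $M_j$ between these two orthonormal families is triangular. Its diagonal consists of the chosen singular values. Weyl's inequality gives (4.7).

Fix $n\ge0$ and consider the intervals $X=[k2^{-n},(k+2)2^{-n})$, $k\in\mathbb Z$. They form two partitions of $\mathbb R$. Put
$$a_X=\|1_X(h)M_j1_X(\mathsf e)\|_{S_2}^2=\int_X\|1_X(h)m_e^j\|^2\,d\mu(e).$$
By (4.7), the $i$-th largest $a_X$ is at most $Ci^{-2/p}$. Let $Z_{jn}$ be the union of the $\lceil2^{nd}\rceil$ intervals with the largest $a_X$. Every interval $[e,e+2^{-n}]$ lies in some $X$, so
$$\int_{\mathbb R\setminus Z_{jn}}\|1_{[e,e+2^{-n}]}(h)\,m_e^j\|^2\,d\mu(e)\le C\,2^{-nd(2/p-1)}.$$

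The set $Z_\infty=\bigcup_j\limsup_nZ_{jn}$ has dimension at most $d$. Multiply the last estimate by $2^{n\gamma_j}$ and sum over $n$. By (4.4) and (4.6),
$$\big\||h-e|^{-\gamma_j/2}m_e^j\big\|<\infty\quad(j=0,1)\qquad\text{for $\mu$-almost every }e\notin Z_\infty. \tag{4.8}$$

**Step 5: square integrable solutions.** For such $e$, we show that $(H_0^2-e)u_e=f_e$ has a solution with
$$\|u_e\|\le C\|\langle y\rangle^4f_e\|+C\sum_j\big\||h-e|^{-\gamma_j/2}m_e^j\big\|. \tag{4.9}$$
Work in a spectral representation of $h$, and let $f$ be the component of $f_e$ at $h=t$.

If $e-t=k^2>0$, put $u(y)=-\int_y^\infty k^{-1}\sin(k(s-y))f(s)\,ds$. By (4.3), this can also be written as an integral over $(-\infty,y)$. Use the first form for $y>0$ and the second for $y<0$. This gives $\|u\|_2\le C\int|s|^{3/2}|f(s)|\,ds$.

If $t-e=\kappa^2>0$, put $\hat u=\hat f/(\xi^2+\kappa^2)$. Taylor expansion of $\hat f$ at $0$ gives
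$$\|u\|_2\le C\|\langle y\rangle^4f\|_2+C\sum_j\kappa^{-\gamma_j}\Big|\int y^jf(y)\,dy\Big| .$$
Since $|c_j(y,-\kappa^2)-y^j|\le C\kappa^2|y|^{j+2}$ and $\kappa$ is bounded, we may replace the moments by the components of $m^j_e$. This proves (4.9).

**Step 6: conclusion.** This step is in the spirit of the Simon–Wolff criterion [SW]. Suppose $\mu(\mathbb R\setminus Z_\infty)>0$. By (4.8) and (4.9), $\|u_e\|$ is bounded on a Borel set $X$ with $\mu(X)>0$. The operator $U'g=\int_Xu_e\,g(e)\,d\mu(e)$ is Hilbert–Schmidt on $L^2(X,\mu)$. On that space, (4.1) gives
$$H_0^2(U-U')=(U-U')\mathsf e .$$
A bounded operator intertwining a singular self-adjoint operator with an absolutely continuous one is zero. So $U$, and hence the isometry $\mathcal I$, is compact on $L^2(X,\mu)$. But this space is infinite dimensional, because $\mu$ has no atoms. This contradiction shows that $\mu$ is carried by $Z_\infty$. ∎

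## 5. Proof of Theorem 3

The essential spectrum was found in §2.2. The rest is an operator version of the one-dimensional arguments of Levinson and Weidmann, using Kato's adiabatic transport.

Fix $E_*>0$ outside $\Sigma$. Obtain $W$ by mollifying $V$ in $y$ and multiplying by a cutoff $\vartheta(y/r)$, where $\vartheta$ vanishes near $0$ and equals $1$ near infinity. By (L), $V-W$ satisfies (S), and
$$\varepsilon_0=\sup_y\|W(y)\|+\int\|W'(y)\|\,dy$$
is as small as we wish when $r$ is large. Below, $z$ is near $E_*$ and $\operatorname{Im}z\ge0$.

The equation $(H_0+W-z)u=g$ reads, in the weak sense,
$$u'-\mathsf Mu=i\alpha_3g,\qquad\mathsf M=\mathsf M_z(y)=i\alpha_3(z-D-W(y)).$$
Its locally bounded solutions satisfy the flux identity
$$\frac d{dy}\langle u,\alpha_3u\rangle=-2\operatorname{Im}z\,\|u\|^2+2\operatorname{Im}\langle g,u\rangle. \tag{5.1}$$
To justify it, apply $1_{h\le n}$, which commutes with $D$ and $\alpha_3$, and let $n\to\infty$.

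**Step 1: channels.** The operator $\mathsf M_*=i\alpha_3(E_*-D)$ satisfies $\mathsf M_*^2=h-E_*^2$. Its spectrum consists of a real part and two compact, possibly empty, subsets of $\pm i(0,\infty)$. Let $k=(E_*^2-h)^{1/2}$ on $h<E_*^2$. On the Riesz subspaces of the two imaginary parts, $(D\pm\alpha_3k)u=E_*u$. Anticommuting with $\alpha_3$ gives $E_*\langle u,\alpha_3u\rangle=\pm\langle u,ku\rangle$.

Now $\mathsf M$ is a small bounded perturbation of $\mathsf M_*$. It therefore has corresponding Riesz projections $\Pi_\pm(y)$, continuous in $z$, with
$$\|\Pi_\pm'\|\le C\|W'\|,\qquad\pm\langle u,\alpha_3u\rangle\ge c\|u\|^2\quad\text{on }\operatorname{ran}\Pi_\pm. \tag{5.2}$$
Put $\Pi_0=1-\Pi_+-\Pi_-$.

**Step 2: the resolvent of $H_0+W$.** Let $U_\pm(y,s)$ be the propagator of the bounded generator $\mathsf M\Pi_\pm+[\Pi_\pm',\Pi_\pm]$. It maps $\operatorname{ran}\Pi_\pm(s)$ onto $\operatorname{ran}\Pi_\pm(y)$, and its trajectories there solve $u'=\mathsf Mu+\Pi_\pm'u$. By (5.1), (5.2) and Gronwall's lemma,
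$$\|U_\pm(y,s)\Pi_\pm(s)\|\le C\qquad\text{for }\pm(y-s)\ge0 .$$

The operator $\partial_y-\mathsf M_*+1_{h<E_*^2}$ has an inverse on bounded functions with an exponentially decaying kernel. This follows from (2.1) on $h>E_*^2$, and from boundedness of $\exp(y\mathsf M_*)$ on $h<E_*^2$. By a Neumann series, $\partial_y-\mathsf M+\Pi_++\Pi_-$ has an inverse $\Gamma$ with $\|\Gamma(y,s)\|\le Ce^{-c|y-s|}$. Define
$$\mathcal G(y,s)=1_{y>s}U_+(y,s)\Pi_+(s)-1_{y<s}U_-(y,s)\Pi_-(s)+\Pi_0(y)\Gamma(y,s).$$
Then $(\partial_y-\mathsf M)\mathcal G=1+\mathcal E$, where $\|\mathcal E(y,s)\|\le C\|W'(y)\|$. So $\mathcal E$ has norm at most $C\varepsilon_0<1$ on $L^1(\mathbb R;\mathcal K)$. The operator
$$R_W(z)=\mathcal G(1+\mathcal E)^{-1}i\alpha_3$$
has a uniformly bounded kernel, pointwise norm continuous in $z$ up to the real axis.

For $\operatorname{Im}z>0$ it agrees with $(H_0+W-z)^{-1}$ on $L^1\cap L^2$. Indeed, both give bounded solutions, since $H_0^{-1}$ is rapid. By (5.1), their difference is an $L^2$ solution of the homogeneous equation, and so vanishes.

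Thus $K(z)$ extends continuously to the real axis. By (2.3) and dominated convergence, the limits in Theorem 3 exist locally uniformly wherever $\mathcal Z_E=0$.

**Step 3: the exceptional energies.** Let $0\ne\phi\in\mathcal Z_E$, $g=A\phi_1$ and $u=R_W(E)g$. The formula for $\mathcal G$ shows that $\Pi_0u\to0$ and $\Pi_\mp u\to0$ as $y\to\pm\infty$. By (2.4) and (5.1), the flux has the same limit at both ends. By (5.2), this limit is both nonnegative and nonpositive. Hence it is zero, and $u(y)\to0$.

For $|y|>R_1$ we have $\|g\|\le Cv\|u\|$. Put $q=v+\|W'\|\in L^1$. Integrating the flux identity for $\Pi_\pm u$ from infinity gives, for large $|y|$,
$$\|\Pi_\pm u(y)\|^2\le C\int_{|s|\ge|y|}q\|u\|^2 .$$
Also $\Pi_0u=\Gamma(\Pi_0'u+i\Pi_0\alpha_3g)$. Consequently $N(r)=\sup_{|y|\ge r}\|u(y)\|$ satisfies
$$N(r)\le Ce^{-cr}\|\phi\|+o(1)\,N(r/2)\qquad(r\to\infty),$$
uniformly in $E$. Iteration gives $N(r)\le C\langle r\rangle^{-1}\|\phi\|$.

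So $\mathbf u=(u,(H_\flat-E)^{-1}A\phi_2)$ is square integrable. Since $\phi=-SA\mathbf u$, it is an eigenvector of $\mathbf H$, and
$$\|\mathbf u\|\le C\|\phi\|\le C'\|A\mathbf u\| .$$
The operator $A(\mathbf H+i)^{-1}$ is compact, so this bound cannot hold for an infinite orthonormal family of eigenvectors with energies near $E_*$. Hence only finitely many $E$ near $E_*$ have $\mathcal Z_E\ne0$. Together with (2.5), this shows that they are exactly the eigenvalues of $H$, and that their multiplicities are finite. Absence of singular continuous spectrum follows as in §3.3. ∎
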